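\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\bhor}{\partial_h}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Span}{span}

\title{The dimension of the horofunction boundary of a Carnot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which dimensions occur for horofunction boundaries of Carnot groups. On any nonabelian stratified group of rank $r$, the boundary of a homogeneous distance has dimension at least $r$, and each of the values $r,r+1,\dots,\infty$ is attained. For the layered sup norms studied by Fisher, we list all horofunctions and show that polyhedral layers give a boundary of dimension $\dim G-1$ on every stratified group $G$. Filiform groups have this property in all dimensions, which corrects a theorem of Fisher. With smooth layers the dimension can be much smaller, and we compute it for all groups of step two and for free nilpotent groups of rank at least three.
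\end{abstract}

\section{Introduction}

The horofunction boundary is one of the few boundary constructions that remain informative on nilpotent groups. Given a proper metric space $(X,d)$ and a point $x_0$, one sends $q\in X$ to the function $\iota(q)=d(q,\cdot)-d(q,x_0)$. The boundary $\bhor(X,d)$ consists of the new functions that appear in the closure of $\iota(X)$ under locally uniform convergence.

In the classical computations the boundary has dimension $\dim X-1$. This holds for polyhedral normed spaces \cite{Wal,JS}, for Heisenberg groups with the Kor\'anyi and Carnot--Carath\'eodory metrics \cite{KN1,KN2}, and for the three-dimensional Heisenberg group with polygonal sub-Finsler metrics \cite{FNG}. Fisher \cite{F} calls this the \emph{expected dimension} and asks whether Carnot groups always have it.

Fisher studies \emph{polysmooth layered sup norms}, which are built from a polyhedral or smooth norm on each layer of a stratified group. He shows that their horofunctions are piecewise-linear functions of the first layer, and that the dimension is the expected one on Heisenberg groups. His Theorem C asserts that for the $n$-dimensional filiform group $L_n$ the dimension is $n-1$ when $n\le7$ and $\lceil n/2\rceil+2<n-1$ when $n\ge8$. He then asks whether other families have such a threshold, and how it depends on the rank and step. We address two questions.
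\begin{enumerate}
\item When does a layered sup norm have a boundary of the expected dimension?
\item Which dimensions occur among all homogeneous distances on a given group?
\end{enumerate}

Throughout, $G$ is a nonabelian stratified group with layers $V_1,\dots,V_s$, dimension $n$ and rank $r=\dim V_1$. We begin by sharpening \cite[Theorem A]{F} to a complete list of horofunctions. The list is given in Section~\ref{sec:general}.

\begin{thma}
The horofunctions of a polysmooth layered sup norm on $G$ are exactly the members of an explicit family of convex piecewise-linear functions on $V_1$. The boundary has dimension at most $n-1$.
\end{thma}

When the higher layers are polyhedral, this bound is attained on every group.

\begin{thmb}
If the norms on $V_2,\dots,V_s$ are polyhedral, and the norm on $V_1$ is polyhedral or smooth, then the boundary has dimension $n-1$. In particular, $\dim\bhor L_n=n-1$ for every $n\ge3$ and every polysmooth layered sup norm.
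\end{thmb}

The last sentence contradicts \cite[Theorem C]{F} for $n\ge 8$. The count made there omits some horofunctions, as we show explicitly for $L_8$ in Section~\ref{sec:filiform}. A drop in dimension does occur among layered sup norms, but it requires a smooth norm on a higher layer of dimension at least two. Put $b=\max_{v\in V_1}\dim[v,V_1]$, so that $b\le r-1$.

\begin{thmc}
If all the layer norms are smooth, then
\[
\dim\bhor G\le (s-1)(r+1)+b-1\le s(r+1)-3 .
\]
If $s=2$, then $\dim\bhor G=r+\min\{b,\dim V_2-1\}$. If $G$ is free nilpotent of rank $r\ge3$, then $\dim\bhor G=s(r+1)-3$.
\end{thmc}

For instance, the free group of rank $4$ and step $2$ has dimension $10$. Its boundary has dimension $9$ with polyhedral layers and $7$ with smooth layers. For free groups of fixed rank at least three, the dimension with smooth layers grows only like $\log n$.

Our main result answers the second question completely.

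\begin{thmd}
Let $G$ be a nonabelian stratified group of rank $r$. As $d$ ranges over the homogeneous distances on $G$, the set of values of $\dim\bhor(G,d)$ is exactly
\[
\{r,r+1,r+2,\dots\}\cup\{\infty\}.
\]
\end{thmd}

Thus the expected dimension fails for some distance on every nonabelian stratified group, including the three-dimensional Heisenberg group. Unless $G$ has one-dimensional commutator subgroup, it fails in both directions. We know of no earlier valid example of either kind of failure.

We use the description of horofunctions as blow-ups, due to Fisher and Nicolussi Golo \cite{FNG}. The choice of faces in Theorem B generalizes the alternating faces used for $L_n$ in \cite[\S5.4]{F}. The distances in Theorem D are perturbations of the smooth norm of Hebisch and Sikora \cite{HS}. That the unit sphere of a homogeneous distance can be bent with great freedom was observed in the Heisenberg group by Le Donne and Nicolussi Golo \cite{LN}.

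\section{Background and notation}

\subsection{Stratified groups}

We identify $G$ with its Lie algebra $\g=V_1\oplus\dots\oplus V_s$ by the exponential map. Here $[V_1,V_j]=V_{j+1}$, with $V_s\ne0$ and $V_{s+1}=0$. We write $x=x_1+\dots+x_s$ and $n_j=\dim V_j$. The identity is $e=0$, inverses are $x^{-1}=-x$, and the dilations are $\delta_tx=\sum t^jx_j$. We fix a Euclidean norm $|\cdot|$ on $\g$ for which the layers are orthogonal, and regard each $V_j^*$ as a subspace of $\g^*$.

By the Baker--Campbell--Hausdorff formula there are linear maps $A_j(p):V_1\to V_j$, polynomial in $p$, such that
\begin{equation}\label{eq:bch}
(p\cdot\delta_\eps x)_j=p_j+\eps A_j(p)x_1+O(\eps^2)
\end{equation}
uniformly for bounded $p$ and $x$. The map $A_1(p)$ is the identity. For $j\ge2$,
\begin{equation}\label{eq:A}
A_j(p)v=\tfrac12[p_{j-1},v]+C_j(p)v,
\end{equation}
where $C_j(p)$ depends only on $p_1,\dots,p_{j-2}$. In particular $C_2=0$ and $C_3(p)v=\frac1{12}[p_1,[p_1,v]]$. We put $A(p)=\sum_jA_j(p)$.

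\subsection{Homogeneous norms}

A \emph{homogeneous norm} is a function $N$ on $G$, positive away from $e$, with $N(x^{-1})=N(x)$, $N(\delta_tx)=tN(x)$ and $N(xy)\le N(x)+N(y)$. The \emph{homogeneous distances} are the functions $d(x,y)=N(x^{-1}y)$. They are proper and induce the manifold topology \cite[Proposition 2.26]{LR}.

A \emph{layered sup norm} is a homogeneous norm of the form
\[
N(x)=\max_j\norm{x_j}_j^{1/j},
\]
where $\norm\cdot_j$ is a norm on $V_j$ with unit ball $Q_j$. Any choice of layer norms gives one after rescaling \cite[Lemme II.1]{Gui}. A layer norm is \emph{polyhedral} if $Q_j$ is a polytope. It is \emph{smooth} if it is $C^1$ away from $0$ and $Q_j$ is strictly convex. The norm $N$ is \emph{polysmooth} if each layer norm is of one of these two kinds.

The dual of a smooth norm is smooth. Sending a unit vector to its supporting covector is then a homeomorphism between the two unit spheres.

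\subsection{Horofunctions as blow-ups}

We take $e$ as base point. By \cite[Lemmas 2.2 and 2.3]{FNG}, the map $\iota$ is an embedding, and $\bhor G$ is the compact set of limits of $\iota(q^k)$ with $q^k\to\infty$. Equivalently, the horofunctions are exactly the locally uniform limits
\begin{equation}\label{eq:blowup}
f(x)=\lim_{k\to\infty}\frac{N(p^k\delta_{\eps_k}x)-N(p^k)}{\eps_k},\qquad p^k\to p\neq e,\quad \eps_k\to0^+ .
\end{equation}
We call $f$ a \emph{blow-up at $p$}. After dilating, we may take all the $p^k$ on the unit sphere of any fixed homogeneous norm. If $N$ is $C^1$ near $p$, then by \eqref{eq:bch} the only blow-up at $p$ is the linear function $dN_p(A(p)x_1)$. The boundary is invariant under the translations $f\mapsto f(w\,\cdot)-f(w)$ for $w\in G$.

\subsection{Dimension}\label{sec:dim}

Dimension means topological dimension. We use three facts about a compact metric space $X$ from \cite[Chapters IV, VI and VII]{HW}.
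\begin{enumerate}[(D1)]
\item If a closed $k$-cube maps continuously and injectively into $X$, then $\dim X\ge k$.
\item The dimension of $X$ is at most its Hausdorff dimension.
\item If $\dim X<k$, then every continuous map $X\to\R^k$ is a uniform limit of continuous maps that omit $0$.
\end{enumerate}

Say that a subset of a metric space \emph{has at most $k$ parameters} if it is covered by countably many Lipschitz images of subsets of $\R^k$. Its Hausdorff dimension is then at most $k$. Parameters add under products and do not increase under locally Lipschitz maps. We metrize $\bhor G$ by $\sum_{i\geq1}2^{-i}\sup_{N\le i}|f-g|$. For this metric, a maximum of finitely many affine functions of $x_1$, normalized to vanish at $e$, is a Lipschitz function of their coefficients.

The following standard fact lets us count parameters for norms that are only $C^1$.

\begin{lemma}\label{lem:normal}
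For a norm on $\R^m$, the set of pairs $(z,\alpha)$, where $z$ is a unit vector and $\alpha$ is a unit covector with $\alpha(z)=1$, has at most $m-1$ parameters.
\end{lemma}

\begin{proof}
Let $Q$ be the unit ball. The points $y$ at Euclidean distance $1$ from $Q$ form the boundary of a convex body, which has at most $m-1$ parameters. Let $z$ be the point of $Q$ nearest to $y$, and let $\alpha=\langle y-z,\cdot\rangle/\langle y-z,z\rangle$. The denominator is at least the inradius of $Q$, so $(z,\alpha)$ is a Lipschitz function of $y$. Every pair arises in this way.
\end{proof}

\section{Horofunctions of layered sup norms}\label{sec:general}

Let $N$ be a polysmooth layered sup norm, and let $\Lambda_j\subset V_j^*$ be the set of extreme points of the dual ball of $Q_j$. For a point $p$ with $N(p)=1$, the set
\[
I(p)=\{\alpha\in\Lambda_1\cup\dots\cup\Lambda_s:\alpha(p)=1\}
\]
is finite and nonempty. Each smooth layer contributes at most one element to it. The \emph{slope} of $\alpha\in\Lambda_j$ at $p$ is
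\[
\ell_\alpha(p)=\tfrac1j\,\alpha\circ A_j(p)\in V_1^* .
\]
Call a nonempty set $I\subseteq I(p)$ \emph{admissible} if some $y\in\g$ satisfies $\alpha(y)=0$ for $\alpha\in I$ and $\alpha(y)<0$ for $\alpha\in I(p)\setminus I$. The set $I(p)$ itself is admissible.

\begin{thma}
The horofunctions of $N$ are exactly the functions
\begin{equation}\label{eq:horo}
f(x)=\max_{\alpha\in I}\big(\ell_\alpha(p)x_1+\alpha(u)\big)-\max_{\alpha\in I}\alpha(u),
\end{equation}
where $N(p)=1$, the set $I\subseteq I(p)$ is admissible, and $u\in\g$. Moreover $\dim\bhor G\le n-1$.
\end{thma}

The vector $u$ ranges over all of $\g$. By contrast, the translates of a given function account for at most $r$ parameters.

\begin{proof}[Proof of Theorem A]
Fix $p$ with $N(p)=1$. For $\alpha\in I(p)\cap\Lambda_j$, put $g_\alpha(z)=\alpha(z)^{1/j}$ if the layer is polyhedral, and $g_\alpha(z)=\norm{z_j}_j^{1/j}$ otherwise. Near $p$ these functions are $C^1$ and $N=\max_\alpha g_\alpha$. Also $g_\alpha(p)=1$ and $dg_\alpha(p)=\alpha/j$. If $p^k\to p$ and $\eps_k\to0$, then \eqref{eq:bch} gives, locally uniformly in $x$,
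\begin{equation}\label{eq:expand}
\frac{N(p^k\delta_{\eps_k}x)-1}{\eps_k}=\max_{\alpha\in I(p)}\big(\ell_\alpha(p)x_1+c^k_\alpha\big)+o(1),
\qquad c_\alpha^k=\frac{g_\alpha(p^k)-1}{\eps_k}.
\end{equation}

\emph{Every horofunction has the form \eqref{eq:horo}.} Take $N(p^k)=1$ in \eqref{eq:blowup}, so that $\max_\alpha c^k_\alpha=0$. Pass to a subsequence along which each $c^k_\alpha$ tends to some $c_\alpha\in[-\infty,0]$. Let $I=\{\alpha:c_\alpha>-\infty\}$. Then $f(x)=\max_{\alpha\in I}(\ell_\alpha(p)x_1+c_\alpha)$.

Define $w^k\in\g$ layer by layer. In a polyhedral layer put $w^k_j=(p^k_j-p_j)/(j\eps_k)$. In a non-polyhedral layer containing some $\alpha\in I(p)$ put $w^k_j=c^k_\alpha p_j$. In the remaining layers put $w_j^k=0$. Then $\alpha(w^k)\to c_\alpha$ for every $\alpha\in I(p)$.

Write $w^k=y^k+u^k$, with $y^k$ in the annihilator of $I$ and $u^k$ in a fixed complement of it. The vectors $u^k$ converge to some $u$ with $\alpha(u)=c_\alpha$ for $\alpha\in I$. Hence $\alpha(y^k)\to-\infty$ for $\alpha\in I(p)\setminus I$, and so $I$ is admissible.

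\emph{Every function \eqref{eq:horo} is a horofunction.} Let $y$ witness the admissibility of $I$. We may assume $y_j=0$ in each non-polyhedral layer that meets $I$, since that layer contains no other element of $I(p)$. Take any $\eps_k\to0$ and put
\[
p^k=p+\sqrt{\eps_k}\,y+\eps_k\sum_j j\,u_j .
\]
Then $c^k_\alpha\to\alpha(u)$ for $\alpha\in I$, and $c_\alpha^k\to-\infty$ for $\alpha\in I(p)\setminus I$. Subtracting from \eqref{eq:expand} its value at $x=e$ gives \eqref{eq:horo} in the limit.

\emph{The dimension bound.} Put $I_j=I\cap\Lambda_j$. Fix $I_j$ for the polyhedral layers, and fix which of the other layers meet $I$. There are finitely many such choices. We claim that the data $p_j$, $I_j$ and $(\alpha(u))_{\alpha\in I_j}$ have at most $n_j$ parameters.

This is clear if $I_j$ is empty. In a polyhedral layer, $p_j$ lies in an affine subspace of codimension $\dim\Span I_j$, and the constants range over a space of dimension $\dim\Span I_j$. In a smooth layer with $I_j=\{\alpha\}$, the pair $(p_j,\alpha)$ has at most $n_j-1$ parameters by Lemma~\ref{lem:normal}, and there is one constant.

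Finally, replacing $u$ by $u+tp$ adds $t$ to every constant and leaves $f$ unchanged. So one constant can be set to zero, leaving at most $n-1$ parameters. Now apply (D2).
\end{proof}

\section{Horofunction boundaries for polyhedral layers}

To prove Theorem B we must find a face of the unit sphere on which none of these $n-1$ parameters is lost. We first prove two lemmas on maxima of affine functions, and then choose the face.

\subsection{Visible pieces}

Consider $F=\max_{i\in I}(\ell_i+c_i)$, where $I$ is finite and the $\ell_i\in V_1^*$ are pairwise distinct. Call $i$ \emph{visible} if $\ell_i+c_i$ is strictly larger than all the other pieces at some point. Two pieces can tie only along a hyperplane, so the following statements hold.
\begin{enumerate}[(a)]
\item $F$ is the maximum of its visible pieces.
\item An index is visible if and only if its piece agrees with $F$ on a nonempty open set.
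\item A visible index remains visible under small changes of the $\ell_i$ and $c_i$.
\item If $c_i=-|\ell_i|^2/2$ for all $i$, then every index is visible.
\end{enumerate}
For (d), evaluate at the vector that represents $\ell_i$.

\begin{lemma}\label{lem:cell}
Let $P$ be a topological manifold, and let $\ell_i:P\to V_1^*$, $i\in I$, be continuous maps with distinct values at an interior point $p^0$. Let $C\subseteq\R^I$ be a linear subspace containing $(1,\dots,1)$. Let $S$ be the set of visible indices for the data $(\ell_i(p^0),c^0_i)$, where $c^0\in C$. Suppose that the projection $C\to\R^S$ and the map $p\mapsto(\ell_i(p))_{i\in S}$ are injective. Then the functions
\[
\max_i(\ell_i(p)+c_i)-\max_ic_i,\qquad (p,c)\in P\times C,
\]
contain a continuous injective image of a cube of dimension $\dim P+\dim C-1$.
\end{lemma}

\begin{proof}
Fix $i_0\in S$, and take a small cube around $(p^0,c^0)$ in the slice $c_{i_0}=c^0_{i_0}$. We may assume that every $i\in S$ is visible throughout the cube. We may also assume that $\ell_i(p)\ne\ell_{i'}(p')$ whenever $i\ne i'$ and $p,p'$ come from the cube.

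Suppose that $(p,c)$ and $(p',c')$ give the same function, and let $i\in S$. On some open set this function is given by the $i$th piece for $(p,c)$ and by a single piece for $(p',c')$. These pieces have the same slope, and hence the same index. So $\ell_i(p)=\ell_i(p')$, and $c_i-c_i'$ does not depend on $i\in S$. This difference vanishes for $i=i_0$. The two injectivity assumptions now give $(p,c)=(p',c')$.
\end{proof}

At a vertex of $Q_j$ that is not simple, the constants $\alpha(u)$ satisfy linear relations, and the choice in (d) may be unavailable. The next lemma replaces it.

\begin{lemma}\label{lem:visible}
Let $I\subset\g^*$ be finite and nonempty, and let $\ell_\alpha\in V_1^*$, $\alpha\in I$, be pairwise distinct. There is $u\in\g$ such that the visible indices of $F_u=\max_{\alpha\in I}(\ell_\alpha+\alpha(u))$ span $\Span I$.
\end{lemma}

\begin{proof}
Let $S(u)$ be the set of visible indices, and choose $u$ to maximize $\dim\Span S(u)$. Suppose that $\Span S(u)\ne\Span I$. Choose $w\in\g$ that is annihilated by $S(u)$ and has $\beta(w)>0$ for some $\beta\in I$.

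By (a), $F_{u+tw}\ge F_u$ for all $t$. The set of $t\ge0$ for which these two functions are equal is closed and contains $0$. It is bounded because $\beta(w)>0$. Let $t_0$ be its largest element.

By (b) we have $S(u)\subseteq S(u+t_0w)$. By (c) we then have $S(u)\subseteq S(u+tw)$ for some $t>t_0$. Since $F_{u+tw}\neq F_u$, statement (a) shows that some element of $S(u+tw)$ does not vanish on $w$. This contradicts the choice of $u$.
\end{proof}

\subsection{Choosing the faces}

The \emph{direction} of a face of a polytope is the linear subspace parallel to its affine hull. We count the polytope itself as a face.

\begin{lemma}\label{lem:face}
Let $Q$ be a polytope with nonempty interior in a vector space $V$, and let $K\subseteq V$ be a subspace. Some face of $Q$ has direction complementary to $K$.
\end{lemma}

\begin{proof}
Choose a point in the image of $Q$ in $V/K$ that avoids the images of all faces whose directions do not surject onto $V/K$. Let $z$ be a vertex of the fiber of $Q$ over this point. Let $T$ be the direction of the face containing $z$ in its relative interior. Then $T+K=V$ by the choice of the point, and $T\cap K=0$ because $z$ is a vertex of the fiber.
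\end{proof}

Assume now that the layers $V_2,\dots,V_s$ are polyhedral. We choose faces from the top layer downwards, starting with $T_{s+1}=0$. Given $T_{j+1}\subseteq V_{j+1}$, and provided that the $j$th layer is polyhedral, put
\[
K_j=\{z\in V_j:[z,V_1]\subseteq T_{j+1}\},
\]
and choose a face $E_j$ of $Q_j$ whose direction $T_j$ is complementary to $K_j$. Since $K_s=V_s$, the face $E_s$ is a vertex. Let $I_j$ be the set of elements of $\Lambda_j$ that equal $1$ on $E_j$. Then $\Span I_j$ is the annihilator of $T_j$ in $V_j^*$.

\begin{lemma}\label{lem:pairing}
Suppose that $j\ge2$ and that $E_{j-1}$ is defined.
\begin{enumerate}[(i)]
\item If $z\in T_{j-1}$ and $\beta([z,V_1])=0$ for all $\beta\in\Span I_j$, then $z=0$.
\item If $\beta\in\Span I_j$ and $\beta([z,V_1])=0$ for all $z\in T_{j-1}$, then $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $[z,V_1]\subseteq T_j$, so $z\in T_{j-1}\cap K_{j-1}=0$. In (ii), $\beta$ also vanishes on $[K_{j-1},V_1]\subseteq T_j$. Hence it vanishes on $[V_{j-1},V_1]=V_j$.
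\end{proof}

\subsection{Proof of Theorem B}

Let $P=P_1\times\dots\times P_s$, where $P_j$ is the relative interior of $E_j$. If the first layer is not polyhedral, let $P_1$ instead be the unit sphere of $V_1$. Every $p\in P$ has $N(p)=1$, and $I(p)\cap\Lambda_j=I_j$ in each polyhedral layer. In the non-polyhedral case, the first layer contributes one further element to $I(p)$, namely the supporting covector at $p_1$. We treat it as a single index whose slope varies continuously with $p_1$.

\medskip\noindent\emph{Step 1: the slopes are pairwise distinct at some $p^0\in P$.}
The slopes from the first layer are the covectors themselves, so they are distinct. For $j=2,\dots,s$ in turn, we choose $p_{j-1}$ so that the slopes from layer $j$ differ from one another and from all earlier slopes.

Suppose first that layer $j-1$ is polyhedral. The earlier slopes do not depend on $p_{j-1}$. For nonzero $\beta\in\Span I_j$, the covector $\beta\circ A_j(p)$ is a nonconstant affine function of $p_{j-1}\in P_{j-1}$, by \eqref{eq:A} and Lemma~\ref{lem:pairing}(ii). Apply this to the elements of $I_j$ and to their differences. Each coincidence of slopes is confined to a proper affine subspace of the affine hull of $E_{j-1}$, so we can avoid them all.

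It remains to treat $j=2$ when the first layer is not polyhedral. For nonzero $\beta\in V_2^*$, the vectors $z$ with $\beta([z,V_1])=0$ form a proper subspace of $V_1$. A unit vector $p_1$ outside finitely many such subspaces makes the slopes from layer $2$ distinct. These slopes vanish on $p_1$, whereas the slope from layer $1$ takes the value $1$ there.

\medskip\noindent\emph{Step 2: the constants.}
Let $C=\{(\alpha(u))_{\alpha\in I(p)}:u\in\g\}$. This space does not depend on $p\in P$, and it contains $(1,\dots,1)$. Layer $j$ contributes $n_j-\dim P_j$ to its dimension, so
\[
\dim P+\dim C=n .
\]
By Lemma~\ref{lem:visible}, there is $c^0\in C$ whose set $S$ of visible indices at $p^0$ spans $\Span I(p^0)$. Hence $C\to\R^S$ is injective. Every element of $S$ lies in a single $V_j^*$, so $S\cap V_j^*$ spans $\Span(I(p^0)\cap V_j^*)$ for each $j$.

\medskip\noindent\emph{Step 3: the slopes indexed by $S$ determine $p\in P$.}
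By Step 2, they determine $\beta\circ A_j(p)$ for all $\beta\in\Span I_j$ and $j\geq2$. If the first layer is not polyhedral, they also determine the supporting covector at $p_1$, and hence $p_1$.

Suppose that $p,p'\in P$ have the same slopes and agree in layers $1,\dots,j-2$, where $j\ge2$ and layer $j-1$ is polyhedral. By \eqref{eq:A}, we have $\beta([p_{j-1}-p'_{j-1},V_1])=0$ for all $\beta\in\Span I_j$. Lemma~\ref{lem:pairing}(i) gives $p_{j-1}=p'_{j-1}$. By induction $p$ and $p'$ agree below the top layer, and $P_s$ is a single point.

\medskip
By Theorem A, all the functions in Lemma~\ref{lem:cell} are horofunctions. That lemma and (D1) give $\dim\bhor G\ge n-1$, and Theorem A gives the reverse inequality. The higher layers of $L_n$ are one-dimensional, so their norms are polyhedral, and the last assertion follows. \qed

\subsection{An example: the filiform group $L_8$}\label{sec:filiform}

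The Lie algebra of $L_n$ has a basis $X_1,\dots,X_n$ whose nonzero brackets are $[X_1,X_i]=X_{i+1}$ for $2\le i<n$. The first layer is spanned by $X_1$ and $X_2$.

\begin{ex}
In $L_8$, consider the face used in \cite[\S5.4]{F}. It consists of the points $\sum a_iX_i$ at which $a_3,a_5,a_7,a_8$ take their largest values on the unit ball, while $a_1,a_2,a_4,a_6$ are free. Up to fixed positive factors, the four slopes are the following functions of $v=v_1X_1+v_2X_2$:
\begin{align*}
\ell_3&=-a_2v_1+a_1v_2, &
\ell_5&=-\big(\tfrac12a_4+\tfrac1{12}a_1a_3\big)v_1,\\
\ell_7&=-\big(\tfrac12a_6+\tfrac1{12}a_1a_5-\tfrac1{720}a_1^3a_3\big)v_1, &
\ell_8&=(\cdots)\,v_1+a_1^6v_2 .
\end{align*}
They are distinct for small $a_1\ne0$ and generic $a_6$, and they determine $a_1,a_2,a_4,a_6$. The four additive constants in \eqref{eq:horo} are arbitrary, and by (d) all four pieces can be made visible. Lemma~\ref{lem:cell} yields a cube of dimension $4+3=7$ in $\bhor L_8$. The value asserted in \cite{F} is $6$.
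\end{ex}

The discrepancy arises as follows. In \cite[\S\S5.1 and 5.3]{F}, every blow-up at $p$ is taken to be a finite or infinite translate of the principal one, which is the function \eqref{eq:horo} with $I=I(p)$ and $u=0$. That allows only two parameters at each point. The justification is \cite[Proposition 3.7]{FNG}, which assumes that certain Pansu derivatives are linearly independent. With four or more pieces on a two-dimensional first layer, this assumption fails.

\section{Horofunction boundaries for smooth layers}

In this section all the layer norms are smooth. Each layer then contributes at most one piece to \eqref{eq:horo}, and the additive constants are arbitrary. When $\norm{p_j}_j=1$, we write $\alpha_j$ for the supporting covector at $p_j$, and $\ell_j$ for its slope.

\subsection{Upper and lower bounds}

\begin{lemma}\label{lem:upper}
We have $\dim\bhor G\le(s-1)(r+1)+b-1$.
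\end{lemma}

\begin{proof}
Horofunctions with at most $s-1$ pieces have at most $(s-1)(r+1)-1$ parameters. Consider those with $s$ pieces. By Lemma~\ref{lem:normal}, the pair $(p_1,\ell_1)$ has at most $r-1$ parameters.

Fix a basis $(\beta_i)$ of $V_2^*$. The covectors $\beta_i([p_1,\cdot])$ span a space of dimension at most $b$, and this space contains $\ell_2$. So $\ell_2$ is a linear combination of some $b$ of them, which adds $b$ parameters. The other slopes add $(s-2)r$ parameters and the constants add $s-1$. The total is $(s-1)(r+1)+b-1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\norm{p_j}_j=1$ for all $j$ and that $\ell_1,\dots,\ell_s$ are distinct. Let $m_j$ be the rank of the map $V_1\to V_j/\R p_j$ induced by $A_j(p)$. Then $\dim\bhor G\ge s-1+\sum_{j=1}^s m_j$.
\end{lemma}

\begin{proof}
The dual unit sphere in $V_j^*$ is a $C^1$ hypersurface. Its tangent space at $\alpha_j$ is the annihilator of $p_j$, and on this space the map $\beta\mapsto\beta\circ A_j(p)$ has rank $m_j$. So the dual sphere contains an $m_j$-dimensional disc $P_j$ centered at $\alpha_j$ on which
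\[
|(\beta-\beta')\circ A_j(p)|\ge c\,|\beta-\beta'|
\]
for some $c>0$. The same inequality holds with $c/2$ when $p$ is replaced by a nearby point.

Each $(\beta_1,\dots,\beta_s)\in P=\prod P_j$ determines a point $p'$, where $p'_j$ is the unit vector supported by $\beta_j$. Shrink the discs so that $p'$ is always near $p$. Since $A_j(p')$ depends only on $p_1',\dots,p'_{j-1}$, the slopes at $p'$ determine $\beta_1,\beta_2,\dots$ successively. Apply Lemma~\ref{lem:cell} with $C=\R^s$ and with $c^0$ chosen as in (d).
\end{proof}

\subsection{Proof of Theorem C}

The general bound is Lemma~\ref{lem:upper}. In applying Lemma~\ref{lem:lower}, note that $m_1=r-1$. Also $\ell_1\ne\ell_2$, because $\ell_1(p_1)=1$ and $\ell_2(p_1)=0$.

\emph{Step two.} Choose a unit vector $p_1$ with $\dim[p_1,V_1]=b$. Choose a unit vector $p_2$, taking it outside $[p_1,V_1]$ if $b<n_2$. Then $m_2=\min\{b,n_2-1\}$, so $\dim\bhor G\ge r+\min\{b,n_2-1\}$. The upper bounds $r+b$ and $r+n_2-1$ come from Lemma~\ref{lem:upper} and Theorem A.

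\emph{Free groups.} Let $G$ be free of rank $r\ge3$. Commuting elements of a free Lie algebra are linearly dependent. So for nonzero $v\in V_1$, the map $[\cdot,v]$ has rank $r-1$ on $V_1$ and is injective on $V_j$ for $2\le j<s$. In particular $n_j\ge n_3=(r^3-r)/3>r$ for $3\le j\le s$. Also $n_2>r-1$.

Take any unit vector $p_1$ and a unit vector $p_2\notin[p_1,V_1]$. Then $m_2=r-1$. If $s\ge3$, we claim that
\[
A_3(p)v=\tfrac12[p_2,v]+\tfrac1{12}[p_1,[p_1,v]]
\]
is nonzero for all $v\ne0$. If $v$ is a multiple of $p_1$, then the first term is nonzero and the second is zero. Otherwise, extend $p_1,v$ to a basis of $V_1$. The second term is nonzero and has degree two in $p_1$. The first term has no component of degree two in $p_1$. This proves the claim.

Now let $3\le j\le s$, and suppose that $p_1,\dots,p_{j-1}$ have been chosen with $A_j(p)$ injective. Each of the following conditions on $p_j$ defines a closed nowhere dense subset of the unit sphere of $V_j$.
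\begin{itemize}
\item The vector $p_j$ lies in the image of $A_j(p)$. This image is a proper subspace.
\item The slope $\ell_j$ equals an earlier slope. This confines $\alpha_j$ to finitely many proper affine subspaces, and the dual ball is strictly convex.
\item We have $j<s$ and $A_{j+1}(p)$ is not injective. For each line $\R v$, at most one $p_j\in V_j$ solves $\frac12[p_j,v]=-C_{j+1}(p)v$. So these $p_j$ form a closed semialgebraic set of dimension at most $r-1<n_j-1$.
\end{itemize}
Choose $p_j$ to avoid all three sets. Then $m_j=r$ and the induction continues. Lemma~\ref{lem:lower} gives
\[
\dim\bhor G\ge(s-1)+2(r-1)+(s-2)r=s(r+1)-3 . \tag*{\qed}
\]

\section{Horofunction boundaries of arbitrary homogeneous distances}

We prove the lower bound in Theorem D by a homotopy argument. We then show that a smooth norm attains it, and we obtain each larger dimension by perturbing that norm near a central direction.

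\subsection{The lower bound}

Let $N$ be any homogeneous norm, and write $\norm v=N(v)$ for $v\in V_1$. Since $\delta_{1/k}(x^k)\to x_1$ and $N(x^k)\le kN(x)$, where $x^k$ is the $k$th power of $x$, we have
\begin{equation}\label{eq:proj}
\norm{x_1}\le N(x).
\end{equation}
It follows that $\norm\cdot$ is a norm on $V_1$. Let $B$ and $\partial B$ be its unit ball and unit sphere.

\begin{prop}\label{prop:rank}
Every homogeneous distance on $G$ satisfies $\dim\bhor G\ge r$.
\end{prop}

\begin{proof}
Define a continuous map $\Phi$ from the compact space $\overline{\iota(G)}$ to $V_1$ by
\[
\Phi(f)=\int_B\max\{0,-f(w)-\tfrac12\}\;w\,dw .
\]
Let $v\in\partial B$, let $\alpha$ be a unit covector with $\alpha(v)=1$, and let $f=\iota(Rv)$ with $R\ge1$. By \eqref{eq:proj},
\[
f(w)\ge\norm{Rv-w}-R\ge-\alpha(w)\qquad(w\in V_1).
\]
Thus $\alpha(w)>\frac12$ wherever the weight in the integral is positive. Moreover $f(v)=-1$, so the weight is at least $\frac14$ on $\{w\in B:d(v,w)\le\frac14\}$. By uniform continuity of $d$ on $B\times B$, the measure of this set is bounded below independently of $v$. Hence there is $c>0$, independent of $v$, $\alpha$ and $R$, with
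\begin{equation}\label{eq:positive}
\alpha\big(\Phi(\iota(Rv))\big)\ge 2c .
\end{equation}

Suppose that $\dim\bhor G<r$. By (D3) there is a continuous map $\Phi':\bhor G\to V_1\setminus\{0\}$ with $\norm{\Phi'-\Phi}\le c$. By the Tietze theorem, it extends to a map $\overline{\iota(G)}\to V_1$ satisfying the same estimate. The zero set of the extension is a compact subset of $\iota(G)$. So $\Phi'\circ\iota$ has no zeros outside some Euclidean ball $D\subset G$ centered at $e$.

Take $R\geq1$ so large that $R\,\partial B$ misses $D$. By \eqref{eq:positive}, the segment from $v$ to $\Phi'(\iota(Rv))$ misses $0$ for every $v\in\partial B$. So $v\mapsto\Phi'(\iota(Rv))$ is homotopic to the inclusion $\partial B\to V_1\setminus\{0\}$, which is not null-homotopic. But this map factors through $G\setminus D\simeq S^{n-1}$, and $r-1<n-1$. This is a contradiction.
\end{proof}

\subsection{A smooth norm and its perturbations}

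Write $x'=x-x_1$. For $\rho>0$, let $\Sigma=\{|x|=\rho\}$, and let $N_0$ be the homogeneous function of degree one that equals $1$ on $\Sigma$. By the implicit function theorem, $N_0$ is smooth away from $e$. So is the projection $\theta(x)=\delta_{1/N_0(x)}x$ onto $\Sigma$. Put
\[
U=\{x\ne e:|\theta(x)'|\ge\rho/2\}.
\]
Hebisch and Sikora \cite{HS} proved that $N_0$ is a homogeneous norm when $\rho$ is small. We need a strict form of their inequality, so we repeat their argument and keep track of the gain.

\begin{lemma}\label{lem:HS}
For small $\rho$, the function $N_0$ is a homogeneous norm, and there is $\kappa>0$ such that
\[
N_0(XY)\le N_0(X)+N_0(Y)-\kappa\min\{N_0(X),N_0(Y)\}\qquad\text{whenever }XY\in U .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $X=\delta_tx$ and $Y=\delta_uy$, with $x,y\in\Sigma$ and $t+u=1$. Put $z=XY$ and
\[
\Delta^2=|x_1-y_1|^2+|x'|^2+|y'|^2 .
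\]
Write $z=X+Y+R$, where $R\in[\g,\g]$. Each term of $R$ is obtained from $[X,Y]$ by bracketing with $X$ and $Y$. Since
\[
[X,Y]=tu[x_1,y_1-x_1]+[tx_1,\delta_uy']+[\delta_tx',\delta_uy],
\]
we get $|R|\le Ctu\rho\Delta$ for $\rho\le1$, where $C$ depends only on $\g$ and $|\cdot|$.

Let $W=\delta_tx'+\delta_uy'$. Then $|W|\le t^2|x'|+u^2|y'|\le\Delta$. By convexity, $|W|^2\le t^3|x'|^2+u^3|y'|^2$. Using $t^3\le t-tu$ and $u^3\le u-tu$, we obtain
\begin{align*}
|W|^2&\le t|x'|^2+u|y'|^2-tu\big(|x'|^2+|y'|^2\big),\\
|z_1|^2&=t|x_1|^2+u|y_1|^2-tu|x_1-y_1|^2 .
\end{align*}
For small $\rho$ it follows that $|z'|=|W+R|\le2\Delta$, and that
\[
|z|^2\le\rho^2-tu\Delta^2+2\Delta|R|+|R|^2\le\rho^2-\tfrac12tu\Delta^2\le\rho^2-\tfrac18tu|z'|^2 .
\]
In particular $\nu=N_0(z)\le1$, which is the triangle inequality.

If $z\in U$, then $|z|\ge\nu^s\rho$ and $|z'|\ge\nu^s\rho/2$. Hence $\nu^{2s}(1+tu/32)\le1$. This gives $1-\nu\ge\kappa\min\{t,u\}$ for some $\kappa>0$ depending only on $s$.
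\end{proof}

Fix such a $\rho$. All horofunctions of $N_0$ are linear functions of $x_1$, so its boundary is a subset of $V_1^*$. By Proposition~\ref{prop:rank}, this boundary has dimension exactly $r$.

\begin{lemma}\label{lem:perturb}
Let $\varphi\ge0$ be homogeneous of degree one, with $\varphi(x^{-1})=\varphi(x)$. Suppose that $\varphi$ vanishes outside $U$ and is locally Lipschitz on $G\setminus\{e\}$ for the Euclidean distance. Then $N_0+\eta\varphi$ is a homogeneous norm for all small $\eta>0$.
\end{lemma}

\begin{proof}
We claim that $|\varphi(xy)-\varphi(x)|\le CN_0(y)$ for some constant $C$. We may assume $N_0(x)=1$. If $N_0(y)\ge\frac12$, the claim follows because $\varphi/N_0$ is bounded. Otherwise $xy$ lies in the compact set $\{\frac12\le N_0\le\frac32\}$, on which $\varphi$ is Lipschitz, and $|xy-x|\le C'|y|\le C'\rho N_0(y)$. This proves the claim.

Applying the claim also to $y^{-1}x^{-1}$ gives
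\[
\varphi(xy)\le\varphi(x)+\varphi(y)+C\min\{N_0(x),N_0(y)\}.
\]
If $xy\in U$, then Lemma~\ref{lem:HS} absorbs the last term as soon as $\eta C\le\kappa$. If $xy\notin U$, then $\varphi(xy)=0$, and the triangle inequality follows from that of $N_0$.
\end{proof}

\subsection{Proof of Theorem D}

It remains to realize a given value $K\in\{r+1,r+2,\dots\}\cup\{\infty\}$. Note that $K\ge3$.

\medskip\noindent\emph{Step 1: a family of profiles.}
Fix a smooth function $\omega:\R\to[0,\infty)$ that is positive exactly on $(-1,1)$. Let $\Psi$ be the set of functions
\[
\psi(t)=\omega(t)\sum_{0\le i<K-2}c_i\,\frac{t^{2i}}{(2i)!},\qquad c_i\in[0,1].
\]
These functions are nonnegative. The set $\Psi$ is compact in the $C^2$ norm and is closed under multiplication by numbers in $[0,1]$. For $\psi\in\Psi$, $\lambda>0$ and $\tau\in\R$, put
\[
h_{\psi,\lambda,\tau}(t)=\lambda\big(\psi(\tau+t/\lambda)-\psi(\tau)\big).
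\]
If $\psi\ne0$, the convex hull of the support of $h_{\psi,\lambda,\tau}'$ is $[\lambda(-1-\tau),\lambda(1-\tau)]$. So $h_{\psi,\lambda,\tau}$ determines $\lambda$ and $\tau$, and then $\psi$ and the $c_i$. Choose a sequence $(\psi_m)$ in $\Psi$ that has every element of $\Psi$ as a subsequential limit.

\medskip\noindent\emph{Step 2: the norm.}
Fix $o\in V_s\cap\Sigma$ and a nonzero $\xi\in V_1^*$. For $m\ge1$, put $a_m=4^{-m}\rho$ and $\sigma_m=a_m/m$, and choose $z^m\in\Sigma$ with $|z^m-o|=a_m$. Let $B_m$ be the open Euclidean ball of radius $a_m/4$ about $z^m$. The concentric balls $2B_m$ of twice the radius are pairwise disjoint.

Let $\chi:\g\to[0,1]$ be smooth, with compact support in the open unit ball and with $\chi(0)=1$. Define
\[
\Omega(z)=\sum_{m\geq1}\sigma_m\,\psi_m\!\Big(\frac{\xi(z-z^m)}{\sigma_m}\Big)\,\chi\Big(\frac{4(z-z^m)}{a_m}\Big),\qquad z\in\g .
\]
This function is nonnegative and is supported within distance $\rho/2$ of $o$. It is smooth away from $o$ and has bounded gradient there. Also $\Omega(z)/|z-o|\to0$ as $z\to o$, and $\Omega(o)=0$. In particular $\Omega$ is Lipschitz. By Lemma~\ref{lem:perturb},
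\[
N(x)=N_0(x)\big(1+\eta\,\Omega(\theta(x))+\eta\,\Omega(-\theta(x))\big)
\]
is a homogeneous norm for some $\eta>0$.

\medskip\noindent\emph{Step 3: reduction to blow-ups of $\Omega$.}
Take $p^k\in\Sigma$ in \eqref{eq:blowup}. If $p\ne\pm o$, then $N$ is smooth near $p$ and the blow-up is linear.

Let $p=o$. Since $o$ is central, $A(o)v=v$ for $v\in V_1$. Since $V_1$ is tangent to $\Sigma$ at $o$, we have $dN_0(o)v=0$ and $d\theta(o)v=v$. By \eqref{eq:bch}, the quantities
\[
N_0(p^k\delta_{\eps_k}x)-1\qquad\text{and}\qquad\theta(p^k\delta_{\eps_k}x)-p^k-\eps_kx_1
\]
are therefore negligible compared with $\eps_k$, locally uniformly in $x$. As $\Omega$ is Lipschitz, the blow-ups at $o$ are exactly the limits of $\eta\,g_k(x_1)$, where
\[
g_k(v)=\frac{\Omega(p^k+\eps_kv)-\Omega(p^k)}{\eps_k},\qquad v\in V_1 .
\]
The blow-ups at $-o$ are the same, with $-x_1$ in place of $x_1$.

\medskip\noindent\emph{Step 4: every limit of $(g_k)$ is linear or has the form $h_{\psi,\lambda,\tau}\circ\xi$.}
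We pass to subsequences freely. If $|p^k-o|/\eps_k$ is bounded, then $g_k\to0$, because $\Omega(z)/|z-o|\to0$.

So assume that $\eps_k/|p^k-o|\to0$. Let $v$ range over a bounded set. For large $k$, the condition $p^k+\eps_kv\in B_m$ forces $p^k\in2B_m$. If $p^k$ lies in none of the balls $2B_m$, then again $g_k\to0$. Otherwise $p^k\in2B_m$ for a unique $m=m(k)$, which tends to infinity, and only the $m$th term of $\Omega$ matters. Put
\[
\lambda_k=\sigma_m/\eps_k,\qquad\tau_k=\xi(p^k-z^m)/\sigma_m,\qquad\tilde\psi_k=\chi\big(4(p^k-z^m)/a_m\big)\,\psi_m\in\Psi .
\]
The cutoff factor has gradient $O(1/a_m)$, and $\sigma_m/a_m=1/m$. Hence
\begin{equation}\label{eq:profile}
g_k(v)=h_{\tilde\psi_k,\lambda_k,\tau_k}(\xi(v))+O(|v|/m).
\end{equation}
We may assume that $\tilde\psi_k\to\psi\in\Psi$, that $\lambda_k\to\lambda\in[0,\infty]$, and that $\tau_k\to\tau\in[-\infty,\infty]$. If $\lambda=0$, the limit is $0$. If $\lambda=\infty$, the limit is linear, by Taylor's formula and the uniform $C^2$ bound on $\Psi$. If $0<\lambda<\infty$, the limit is $0$ when $\tau$ is infinite, and it is $h_{\psi,\lambda,\tau}\circ\xi$ when $\tau$ is finite.

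\medskip\noindent\emph{Step 5: every $\eta\,h_{\psi,\lambda,\tau}(\xi(x_1))$ is a horofunction.}
Choose $m(k)\to\infty$ with $\psi_{m(k)}\to\psi$, and take $p^k=z^{m(k)}$ and $\eps_k=\sigma_{m(k)}/\lambda$. By \eqref{eq:profile}, this gives the case $\tau=0$. Translating by $w\in V_1$ with $\xi(w)=\lambda\tau$ gives the general case.

\medskip
Thus $\bhor G$ is the union of a set of linear functions of $x_1$ and the two families $\eta\,h_{\psi,\lambda,\tau}(\pm\xi(x_1))$. If $K$ is finite, this union has at most $\max\{r,K\}=K$ parameters, and by Step 1 it contains a $K$-cube. So its dimension is $K$. If $K=\infty$, it contains cubes of every dimension. \qed

\subsection{Dependence on the first layer}

The horofunctions just constructed need not be piecewise-linear, but they still depend only on $x_1$. Fisher and Nicolussi Golo \cite[Proposition 2.4]{FNG}, using the regularity results of \cite{LN}, show that this is so for every homogeneous distance on a Heisenberg group $H_{2m+1}(\R)$. They also give a counterexample on $H_3(\R)\times\R$. In fact the Heisenberg groups are the only nonabelian groups with this property.

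\begin{prop}
If $G$ is nonabelian and is not a Heisenberg group, then some homogeneous distance on $G$ has a horofunction that is not a function of $x_1$.
\end{prop}

\begin{proof}
There is a nonzero central element $o$, lying in a single layer, such that $\bar G=G/\R o$ is nonabelian. Indeed, if $\dim[\g,\g]\ge2$, any nonzero $o\in V_s$ will do. Otherwise the bracket is a degenerate alternating form on $V_1$, and we take $o$ in its kernel.

Let $\pi:G\to\bar G$ be the quotient map, and let $\bar N$ be a homogeneous norm on the stratified group $\bar G$. Then $N_0+\bar N\circ\pi$ is a homogeneous norm on $G$. Its blow-up with $p^k\equiv o$ is the sum of $\bar N(\pi(x))$ and a linear function of $x_1$. This is not constant on $[\g,\g]$.
\end{proof}

Two cases are not settled by our results. For a general polysmooth norm we know only that the dimension lies between $r$ and $n-1$. For geodesic distances we prove only the lower bound $r$.

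\begin{question}
What is $\dim\bhor G$ for a layered sup norm whose higher layers mix smooth and polyhedral norms? Does every sub-Finsler metric with a polyhedral norm on $V_1$ have a boundary of the expected dimension?
\end{question}

\begin{thebibliography}{FNG}

\bibitem[F]{F} N. Fisher, \emph{A metric boundary theory for Carnot groups}, arXiv:2408.06510.

\bibitem[FNG]{FNG} N. Fisher and S. Nicolussi Golo, \emph{Sub-Finsler horofunction boundaries of the Heisenberg group}, Anal. Geom. Metr. Spaces \textbf{9} (2021), 19--52.

\bibitem[Gui]{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HS]{HS} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

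\bibitem[JS]{JS} L. Ji and A.-S. Schilling, \emph{Polyhedral horofunction compactification as a polyhedral ball}, arXiv:1607.00564.

\bibitem[KN1]{KN1} T. Klein and A. Nicas, \emph{The horofunction boundary of the Heisenberg group}, Pacific J. Math. \textbf{242} (2009), 299--310.

\bibitem[KN2]{KN2} T. Klein and A. Nicas, \emph{The horofunction boundary of the Heisenberg group: the Carnot--Carath\'eodory metric}, Conform. Geom. Dyn. \textbf{14} (2010), 269--295.

\bibitem[LN]{LN} E. Le Donne and S. Nicolussi Golo, \emph{Regularity properties of spheres in homogeneous groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2057--2084.

\bibitem[LR]{LR} E. Le Donne and S. Rigot, \emph{Besicovitch covering property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. \textbf{750} (2019), 241--297.

\bibitem[Wal]{Wal} C. Walsh, \emph{The horofunction boundary of finite-dimensional normed spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 497--507.

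\end{thebibliography}

\end{document}
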